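\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\N}{\mathbb N}
\newcommand{\wh}{\widehat}

\title{A short proof that the octahedron fails\\ the fat minor conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albrechtsen, Distel and Georgakopoulos found graphs with no $3$-fat
$K_{2,2,2}$ minor whose quasi-isometric images all have $2$-fat $K_7$ and
$K_{4,t}$ minors. We give a short, self-contained proof of this result. It needs
neither coarse self-similarity nor the coarse Menger theorem for two paths.

The idea is to close the construction of Nguyen, Scott and Seymour into a ring,
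and to base it on an arbitrary cubic plane tree.
\end{abstract}

\noindent\textbf{Keywords:} coarse graph theory, fat minor, quasi-isometry, octahedron.

\noindent\textbf{MSC 2020 Classification:} 05C83, 05C10, 51F30.

\section{Introduction}

A minor is \emph{$K$-fat} if it has a model in which any two parts that are not
required to meet lie at distance at least $K$; Section~\ref{sec:prelim} has the
definitions. Georgakopoulos and Papasoglu proposed that excluding a fat minor
is, up to quasi-isometry, the same as excluding an ordinary one.

\begin{conjecture}[\cite{GP}]\label{conj}
Given a finite graph $J$ and $K\in\N$, there are $M,A\in\N$ such that any graph
without a $K$-fat $J$ minor is $(M,A)$-quasi-isometric to a $J$-minor-free graph.
\end{conjecture}

This holds when $J$ is a cycle or a star \cite{GP}, $K_4$ \cite{AJKW},
$K_{2,t}$ \cite{ADG2t}, or a disjoint union of cycles \cite{ABBD}. Davies,
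Hickingbotham, Illingworth and McCarty \cite{DHIM} disproved it in general, and
Albrechtsen and Davies \cite{AD} disproved a weaker form. Albrechtsen, Distel
and Georgakopoulos \cite{ADG} call $J$ \emph{incompressible} if the conjecture
fails for it, and they showed that the octahedron $O:=K_{2,2,2}$ is already
incompressible. We reprove their two main theorems
\cite[Theorems~1.1 and~1.2]{ADG}, which we state together.

\begin{theorem}\label{thm:main}
For all $M,A,t\in\N$ there is a finite graph $G$ with no $3$-fat $K_{2,2,2}$
minor and no $3$-fat $K_{4,4}$ minor, such that every graph
$(M,A)$-quasi-isometric to $G$ has both $K_7$ and $K_{4,t}$ as $2$-fat minors.
\end{theorem}

The proof in \cite{ADG} uses the \emph{NSS graphs} of Nguyen, Scott and Seymour
\cite{NSS}, in which a complete binary tree is attached to a path. We replace
the path by a cycle and allow any cubic plane tree. We call the results
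\emph{closed NSS graphs}. Theorem~\ref{thm:main} follows from two facts about
them. In the first, $J_t$ is an explicit bipartite graph that contains
$K_{4,t}$ and, for $t\ge2$, has a $K_7$ minor.

\begin{theorem}\label{thm:survive}
For all $M,A,t\in\N$ there is a closed NSS graph $\Gamma$ such that $J_t$ is a
$2$-fat minor of every graph $H$ for which there is an $(M,A)$-quasi-isometry
from $\Gamma$ to $H$.
\end{theorem}

\begin{theorem}\label{thm:noO}
No closed NSS graph has a $13$-fat $K_{2,2,2}$ minor.
\end{theorem}

Each of our two changes shortens one half of the proof. To find minors in $H$,
the authors of \cite{ADG} show that NSS graphs are `coarsely self-similar'.
This takes an induction that applies the coarse Menger theorem for two paths
and reroutes the paths whenever they arrive in the wrong order. Since we may
choose the tree, we can instead write down a model of $J_t$ directly, and the
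order of the paths never matters. Closing the ring makes the two sides of each
tree edge graphs of the same kind. Thus one short lemma replaces the three path
lemmas of \cite[Section~3.2]{ADG}, including the long one about the exterior of
a trigon. We also tidy the model of $O$ once at the outset, after which it
suffices to examine one edge and one vertex of the tree.

Several ideas come from earlier work, although we prove everything we use.
Lemma~\ref{lem:spine} extends \cite[2.2]{NSS} and its variant in \cite{ADG}.
Passing to a power (Lemma~\ref{lem:power}) and the greedy construction of two
lanes (Section~\ref{sec:lanes}) are from
\cite[proofs of Theorem~3 and Lemma~7]{DHIM}. From \cite[Section~6]{ADG} we
take the plan of orienting the tree towards the model, and of obtaining
forbidden pairs of paths from matchings in $O$ and their detours.

Section~\ref{sec:constr} introduces the graphs, and Section~\ref{sec:main}
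derives Theorem~\ref{thm:main}. Theorems~\ref{thm:survive} and~\ref{thm:noO}
are proved in Sections~\ref{sec:survive} and~\ref{sec:noO}. In
Section~\ref{sec:apex}, which is not needed for Theorem~\ref{thm:main}, we also
recover the following.

\begin{corollary}[\cite{ADG}]\label{cor:Kn}
The graphs $K_n$ with $n\ge 6$ and $K_{s,t}$ with $s,t\ge4$ are incompressible.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

We write $d_G$ for distance in $G$, and $B_G(X,r)$ for the set of vertices
within distance $r$ of $X$. An \emph{$X$--$Y$ path} has only its first vertex
in $X$ and only its last vertex in $Y$.

\subsection{Quasi-isometries}

A map $\varphi\colon V(G)\to V(H)$ is an \emph{$(M,A)$-quasi-isometry} if
$B_H(\varphi(V(G)),A)=V(H)$ and
\[
M^{-1}d_G(u,v)-A\ \le\ d_H(\varphi(u),\varphi(v))\ \le\ M\,d_G(u,v)+A
\qquad\text{for all }u,v\in V(G).
\]
Sending each $h\in V(H)$ to some $v$ with $d_H(h,\varphi(v))\le A$ then gives
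an $(M,3AM)$-quasi-isometry from $H$ to $G$. The two displayed inequalities
immediately yield the following.

\begin{observation}\label{obs:hat}
Let $r:=M+A$ and $c:=M(2r+A+2)$. For a subgraph $X$ of $G$ put
$\wh X:=B_H(\varphi(V(X)),r)$. If $X$ is connected, then so is $\wh X$. If
$d_G(X,Y)\ge c$, then $d_H(\wh X,\wh Y)\ge2$. \qed
\end{observation}

\subsection{Fat minors}

Let $K\ge1$. A \emph{$K$-fat model} of $J$ in $G$ consists of a connected
\emph{branch set} $U_x\subseteq V(G)$ for each $x\in V(J)$ and a $U_x$--$U_y$
path $E_{xy}$, the \emph{branch path}, for each $xy\in E(J)$. Any two of these
must be at distance at least $K$, unless they represent an edge and one of its
ends. If there is such a model, then $J$ is a \emph{$K$-fat minor} of $G$.

When constructing a model we may give, in place of $E_{xy}$, any connected set
that meets $U_x$ and $U_y$, since it contains a $U_x$--$U_y$ path. Every minor
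of a $K$-fat minor is a $K$-fat minor: to contract $xy$, merge $U_x$, $E_{xy}$
and $U_y$.

The \emph{power} $G^{12}$ has vertex set $V(G)$, and two distinct vertices are
adjacent in it if their distance in $G$ is at most $12$.

\begin{lemma}[\cite{DHIM}]\label{lem:power}
Every $3$-fat minor of $G^{12}$ is a $13$-fat minor of $G$.
\end{lemma}

\begin{proof}
Replace each branch set or branch path $X$ by $B_G(X,6)$, which is connected in
$G$. Sets at distance at least $3$ in $G^{12}$ are at distance at least $25$ in
$G$, so their replacements are at distance at least $13$.
\end{proof}

\section{Construction of the closed NSS graphs}\label{sec:constr}

Let $c\ge2$, and let $T$ be a finite plane tree with all degrees $1$ or $3$ and
with $n\ge3$ leaves. Call the leaves $\ell_1,\dots,\ell_n$ in cyclic order,
with indices modulo $n$. The \emph{closed NSS graph} $\Gamma=\Gamma(T,c)$ is
obtained from $T$ as follows:
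\begin{enumerate}[label=(\arabic*)]
\item add a new cycle $a_1b_1a_2b_2\dots a_nb_na_1$;
\item join each $\ell_i$ to $a_{i-1}$ and to $b_i$;
\item subdivide each edge added in (1) or (2) into a \emph{long path} of length $2c$.
\end{enumerate}
The subdivided cycle is the \emph{rim}, and the vertices $a_i,b_i$ are the
\emph{feet}. The two long paths at $\ell_i$ are its \emph{legs}, and the long
path from $b_{i-1}$ to $a_i$ is its \emph{floor}. Each pair $\{a_i,b_i\}$ is a
\emph{gate}, and the long path joining $a_i$ to $b_i$ is the \emph{rung} of
that gate.

Let $ww'\in E(T)$, and let $\ell_p,\dots,\ell_q$ be the leaves of $T$ in the
component of $T-ww'$ containing $w$. The \emph{trigon} $\Delta$ with
\emph{root} $w$ defined by this edge consists of that component, the legs and
floors of $\ell_p,\dots,\ell_q$, and the rungs of $\{a_i,b_i\}$ for $p\le i<q$
(Figure~\ref{fig:trigon}). The \emph{gates of $\Delta$} are
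$S=\{a_{p-1},b_{p-1}\}$ and $Z=\{a_q,b_q\}$. We call $a_{p-1}$ and $b_q$
\emph{outer} for $\Delta$, and the other two \emph{inner}. The \emph{spine}
from an outer vertex follows its leg and then the path in $T$ to $w$.

The other component of $T-ww'$ gives the \emph{opposite} trigon $\Delta'$, with
root $w'$ and the same two gates. The two trigons share only the vertices of
$S\cup Z$, and $\Gamma$ is the union of $\Delta$, $\Delta'$, the edge $ww'$ and
the rungs of $S$ and $Z$. Each vertex of $S\cup Z$ is outer for one of
$\Delta,\Delta'$ and inner for the other.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[dashed] (2,0)--(9,0);
\foreach \x in {2.5,4.5,6.5,8.5}{
  \draw[dashed] (\x-1.5,0)--(\x,1.2)--(\x+1.5,0);
  \fill (\x,1.2) circle (2pt);}
\draw (2.5,1.2)--(3.5,2)--(4.5,1.2) (6.5,1.2)--(7.5,2)--(8.5,1.2)
      (3.5,2)--(5.5,2.8)--(7.5,2);
\draw[blue,line width=3pt,opacity=0.35] (1,0)--(2.5,1.2)--(3.5,2)--(5.5,2.8);
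\foreach \x in {1,...,10} \fill (\x,0) circle (2pt);
\fill (3.5,2) circle (2pt) node[above left] {$w_1$};
\fill (7.5,2) circle (2pt) node[above right] {$w_2$};
\fill (5.5,2.8) circle (2pt) node[above] {$w$};
\foreach \x/\g in {1.5/S,5.5/Y,9.5/Z}{
  \draw[gray] (\x,0) ellipse (0.8 and 0.22);
  \node at (\x,-0.55) {$\g$};}
\end{tikzpicture}
\caption{A trigon with root $w$ and gates $S,Z$. Dashed lines are long paths.
The spine from the outer vertex of $S$ is highlighted.}
\label{fig:trigon}
\end{figure}

\subsection{Two paths in a trigon}

\begin{lemma}\label{lem:spine}
Let $\Delta$ be a trigon with root $w$ and gates $S,Z$, in either order. Let
$P,Q$ be paths in $\Delta$ from $S$ to $Z\cup\{w\}$ with $d_\Gamma(P,Q)\ge3$,
where $P$ starts at the outer vertex of $S$. Then $P$ begins with the spine
from that vertex. In particular, $w\in P$.
\end{lemma}

\begin{proof}
We use induction on the number of leaves. If $w$ is a leaf, then $P$ has to
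follow a leg to $w$. Otherwise $\Delta$ consists of a trigon $\Delta_1$ with
root $w_1$ and gates $S,Y$, a trigon $\Delta_2$ with root $w_2$ and gates
$Y,Z$, the rung of $Y$, and the edges $ww_1$ and $ww_2$.

Stop $P$ and $Q$ when they first reach $Z\cup\{w\}$. Both leave $\Delta_1$
through $Y\cup\{w_1\}$, so by induction $P$ begins with the spine to $w_1$. If
its next edge is $w_1w$, we are done. If not, then neither path uses $w_1w$.
Each of them therefore contains exactly one vertex of $Y$, which divides it
into a path in $\Delta_1$ and a path in $\Delta_2+w_2w$.

Now apply the induction hypothesis from $Y$ in both directions. Since
$w_1\notin Q$, the vertex of $Q$ in $Y$ is inner for $\Delta_1$. Hence it is
outer for $\Delta_2$, and so $w_2\in Q$. But then
$d_\Gamma(P,Q)\le d_\Gamma(w_1,w_2)=2$, a contradiction.
\end{proof}

A \emph{crossing} of $\Delta$ is an $S$--$Z$ path in $\Delta$ that avoids the root.

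\begin{corollary}\label{cor:cross}
No trigon has two crossings at distance at least $3$ in $\Gamma$. \qed
\end{corollary}

\section{Counterexamples to Conjecture~\ref{conj}}\label{sec:main}

Here we derive Theorem~\ref{thm:main} from Theorems~\ref{thm:survive}
and~\ref{thm:noO}.

The graph $J_t$ has a vertex $o$, three sets $W_i$ of $t$ vertices each, and
six \emph{hubs} $h_i,h_i'$, where $i\in\mathbb Z_3$. Its edges join each of
$h_i,h_i'$ to all of $\{o\}\cup W_i\cup W_{i+1}$. Thus $W_i$ forms a $K_{4,t}$
with $h_{i-1},h'_{i-1},h_i,h'_i$. If $t\ge2$, contract one vertex of each $W_i$
into $h_i$ and another into $h_i'$. The six hubs become pairwise adjacent, and
with $o$ they form a $K_7$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $t\ge2$. Take $\Gamma$ from Theorem~\ref{thm:survive} for the
parameters $12M$, $3AM$ and $t$, and let $G:=\Gamma^{12}$. By
Theorem~\ref{thm:noO} and Lemma~\ref{lem:power}, $G$ has no $3$-fat $O$ minor.
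Contracting two disjoint edges of $K_{4,4}$ gives a graph containing $O$, so
$G$ has no $3$-fat $K_{4,4}$ minor either.

If there is an $(M,A)$-quasi-isometry between $G$ and $H$ in either direction,
then there is an $(M,3AM)$-quasi-isometry from $G$ to $H$. As
$d_\Gamma/12\le d_G\le d_\Gamma$, this map is a $(12M,3AM)$-quasi-isometry from
$\Gamma$ to $H$. So $J_t$ is a $2$-fat minor of $H$, and hence so are $K_7$ and
$K_{4,t}$.
\end{proof}

\section{Minors that survive quasi-isometries}\label{sec:survive}

This section proves Theorem~\ref{thm:survive}. Fix $M,A,t$, and let $c$ be as
in Observation~\ref{obs:hat}. Each pair of hubs will be represented by two
lanes running side by side along the rim. The other vertices of $J_t$ will be
represented in the tree.

\subsection{Choosing the tree}

Draw in the plane a tree $D$ consisting of three paths that start at $o$ and
have vertex sets $\{o\}\cup W_i$. They bound three \emph{sectors}, with
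$\{o\}\cup W_i\cup W_{i+1}$ on the boundary of sector $i$. We obtain $T$ from
$D$ in four steps.
\begin{enumerate}[label=(\arabic*)]
\item In each sector, attach two pendant edges side by side to each vertex on
its boundary. The two new leaves are \emph{twins}.
\item Subdivide every edge into a path of length $2c$. The pendant edges of (1)
become \emph{stalks}.
\item Join each subdivision vertex by an edge to the root of a new complete
binary tree of depth $c$, called a \emph{bush}. Draw the bushes of a stalk on
the side facing away from its twin stalk.
\item Expand each vertex $z$ of $D$ into a tree $T_z$, respecting the drawing,
so that all degrees become $1$ or $3$.
\end{enumerate}
Two twins are consecutive leaves of $T$. The leaves of a bush are also
consecutive, and they are at distance more than $c$ from the rest of $T$. So
distinct leaves at distance less than $c$ in $T$ belong to the same bush.

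Let $I_i$ be the interval of leaves from the first to the last twin of sector
$i$. Each $I_i$ consists of twins and the leaf sets of whole bushes. The three
intervals are disjoint, and consecutive ones are separated by at least one bush.

Let $\Gamma:=\Gamma(T,c)$, let $\varphi$ be an $(M,A)$-quasi-isometry from
$\Gamma$ to $H$, and define $\wh X$ as in Observation~\ref{obs:hat}. Cut each
long path into two \emph{halves} of length $c$. The two halves at a leaf $\ell$
form its \emph{crown} $K_\ell$. Call a subgraph of $\Gamma$ \emph{full} if it
contains every half whose interior it meets. Then
\begin{equation}\label{eq:full}
\text{if $X,Y$ are disjoint and full, every $X$--$Y$ path of length less than
$c$ lies in $T$,}
\end{equation}
because an $X$--$Y$ path that uses an edge of a half must traverse that half.

\subsection{Two lanes in each sector}\label{sec:lanes}

Fix a sector, and number the leaves so that its interval is
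$I=\{\ell_1,\dots,\ell_m\}$. Let $\Gamma_I$ consist of the legs of these
leaves and the rim path from $b_0$ through $a_1,b_1,\dots$ to $a_m$.

\begin{lemma}\label{lem:lanes}
There are disjoint full subgraphs $L,L'\subseteq\Gamma_I$, with $a_0\in L$ and
$b_0\in L'$, such that
\begin{enumerate}[label=\rm(\roman*)]
\item $\wh L$ and $\wh{L'}$ are connected and $d_H(\wh L,\wh{L'})\ge2$;
\item of each pair of twins in $I$, one lies in $L$ and the other in $L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $I$ into \emph{classes} according to which component of
$H[\bigcup_{\ell\in I}\wh{K_\ell}]$ contains the connected set $\wh{K_\ell}$.
If $\ell\ne\ell'$ and $d_H(\wh{K_\ell},\wh{K_{\ell'}})\le1$, then
$d_T(\ell,\ell')<c$ by Observation~\ref{obs:hat} and \eqref{eq:full}. So every
class lies in one bush or consists of a single twin.

Put $p_1:=1$. Given $p_k\le m$, let $C_k$ be the class of $\ell_{p_k}$, let
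$\ell_{q_k}$ be its last leaf, and put $p_{k+1}:=q_k+1$. The classes $C_k$ are
distinct, because their last leaves are. Let $A_k$ consist of the crowns of all
leaves in $C_k$, the leg from $\ell_{p_k}$ to $a_{p_k-1}$, and the leg from
$\ell_{q_k}$ to $b_{q_k}$. Then $\wh{A_k}$ is connected, although $A_k$ need
not be. Let $F_k$ be the rim path in $\Gamma_I$ from $b_{p_k-1}$ to $a_{q_k}$.

Now $A_k$ meets $F_{k+1}$ in $b_{q_k}$, and $F_k$ meets $A_{k+1}$ in $a_{q_k}$.
There are no other intersections among these subgraphs. Hence
\[
L:=A_1\cup F_2\cup A_3\cup\cdots\qquad\text{and}\qquad
L':=F_1\cup A_2\cup F_3\cup\cdots
\]
are disjoint and full, they contain $a_0$ and $b_0$ respectively, and $\wh L$
and $\wh{L'}$ are connected.

Suppose that $d_H(\wh u,\wh{u'})\le1$ for some vertices $u\in L$ and
$u'\in L'$. Then $\Gamma$ has a $u$--$u'$ path of length less than $c$, and by
\eqref{eq:full} this path meets $T$. So $u$ and $u'$ are at distance less than
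$c$ from $T$. It follows that $u$ lies in the crown of a leaf of some $C_k$
with $k$ odd, and $u'$ in the crown of a leaf of some $C_{k'}$ with $k'$ even.
By the definition of the classes $C_k=C_{k'}$, a contradiction. This proves (i).

Each interval $\{\ell_{p_k},\dots,\ell_{q_k}\}$ lies in one bush or consists of
a single twin, and these intervals partition $I$. So a pair of twins has the
form $\ell_{p_k}\in A_k$, $\ell_{p_{k+1}}\in A_{k+1}$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:survive}]
Let $L_i,L_i'$ be the \emph{lanes} given by Lemma~\ref{lem:lanes} for sector
$i$. Cut every stalk at its midpoint. For a twin $\ell$, let $R_\ell$ be the
part of its stalk that ends in $\ell$. For $z\in V(D)$, let $V_z$ consist of
$T_z$ and the other parts of the stalks at $z$.

The six lanes, the $V_z$ and the $R_\ell$ are full subgraphs, and each $R_\ell$
meets exactly one $V_z$ and one lane. Consider any two of these subgraphs that
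are neither such a meeting pair nor the two lanes of one sector. They are
disjoint. As lanes meet $T$ only in leaves, the choice of $T$ shows that no
path in $T$ of length less than $c$ joins them. By \eqref{eq:full} they are at
distance at least $c$ in $\Gamma$.

Represent $h_i$, $h'_i$ and $z\in V(D)$ by $\wh{L_i}$, $\wh{L'_i}$ and
$\wh{V_z}$. If $z$ bounds sector $i$ and $\ell,\ell'$ are its twins there, then
by Lemma~\ref{lem:lanes}(ii) the sets $\wh{R_\ell}$ and $\wh{R_{\ell'}}$
represent the edges $zh_i$ and $zh_i'$, in some order. This model of $J_t$ in
$H$ is $2$-fat by Observation~\ref{obs:hat} and Lemma~\ref{lem:lanes}(i).
\end{proof}

\section{Non-fat minors of closed NSS graphs}\label{sec:noO}

This section proves Theorem~\ref{thm:noO}. Let $\Gamma=\Gamma(T,c)$ be any
closed NSS graph.

\subsection{Tidying the model}

A model in $\Gamma$ is \emph{tidy} if it is $3$-fat and no foot lies in the
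interior of a branch path.

\begin{lemma}\label{lem:tidy}
If $\Gamma$ has a $13$-fat model of $O$, then it has a tidy one.
\end{lemma}

\begin{proof}
For each edge $e=xy$, follow $E_e$ from $U_x$ to its first vertex $v_5$ at
distance $5$ from $U_y$, and continue along a shortest path $v_5v_4\dots v_0$
to $U_y$. Call the resulting path $N_e$. Distinct feet are at distance at least
$4$, so for some $j\in\{0,2\}$ neither $v_{j+1}$ nor $v_{j+2}$ is a foot. Take
$v_{j+3}\dots v_j$ as the new branch path. Add the part of $N_e$ up to
$v_{j+3}$ to $U_x$, and the part from $v_j$ onwards to $U_y$. Do this for all
edges simultaneously.

As $N_e\subseteq B_\Gamma(E_e,5)$, the path $N_e$ is at distance at least $3$
from every other $N_f$ and from every old $U_z$ with $z\ne x,y$. The part added
to $U_y$ lies within distance $j$ of the old $U_y$, whereas the old $U_x$ and
the part added to it lie at distance at least $j+3$ from the old $U_y$. So the
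new model is $3$-fat.
\end{proof}

From now on, suppose that $\Gamma$ has a tidy model of $O$. Write $\bar x$ for
the unique non-neighbour of $x$ in $O$. For a path $x_1\dots x_k$ in $O$, let
$[x_1\dots x_k]$ be the union of the graphs $\Gamma[U_{x_i}]$ and the paths
$E_{x_ix_{i+1}}$. A branch set is \emph{inside} a trigon if it lies in the
trigon and avoids its root and its two gates. We need four simple facts, and we
use the first without further mention.
\begin{enumerate}[label=(F\arabic*)]
\item Disjoint paths in $O$ give subgraphs at distance at least $3$. Every foot
in $[x_1\dots x_k]$ lies in some $U_{x_i}$.
\item\label{F:deg} Every branch set contains a vertex of degree $3$, since four
disjoint branch paths leave it. So none lies in the interior of a rung, or
inside a trigon whose root is a leaf.
\item\label{F:small} A set $X$ of diameter at most $2$ meets at most one branch
set and at most one branch path, and these are incident if it meets both. So
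for some $x$ the model of $O-x$ avoids $X$.
\item\label{F:match} Any two disjoint pairs of vertices of $O$ are joined by a
matching of size $2$, since the non-edges of $O$ are pairwise disjoint.
\end{enumerate}

\subsection{The model at an edge of the tree}

\begin{lemma}\label{lem:edge}
Of two opposite trigons, at most one has a branch set inside it.
\end{lemma}

\begin{proof}
Let $\Delta,\Delta'$ be opposite, with roots $w,w'$ and gates $S,Z$. Note that
every $S$--$Z$ path avoiding $w$ and $w'$ is a crossing of $\Delta$ or of
$\Delta'$. Suppose that $U_y$ is inside $\Delta$ and $U_z$ is inside $\Delta'$.
Choose $y,z$ non-adjacent if possible.

\medskip\noindent\textbf{Case 1:} \emph{$z=\bar y$.}

By \ref{F:small}, the model of some $O-x$ avoids $w$ and $w'$. We can take
$x\notin\{y,z\}$, because $U_y,U_z$ avoid both roots and $yz$ is not an edge.
For each of the three remaining vertices $u$, the graph $[yuz]$ must meet
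$S\cup Z$, and so $U_u$ does. We may therefore call these vertices $i,j,h$ and
assume that $U_i,U_j$ meet $S$ and that $U_h$ meets $Z$.

If $U_j$ also met $Z$, it would contain a crossing of $\Delta$ or of $\Delta'$,
while $[iyh]$ would contain a crossing of $\Delta$ and $[izh]$ one of
$\Delta'$. This contradicts Corollary~\ref{cor:cross}. So $U_j$ avoids $Z$, and
likewise $U_i$ does.

By \ref{F:match} we may assume that $ix,jh\in E(O)$. Exchanging $(\Delta,w,y)$
with $(\Delta',w',z)$ if necessary, we may also assume that the vertex $s$ of
$S\cap U_i$ is outer for $\Delta$. Let $Q$ be an $S$--$Z$ path in $[jh]$. It is
a crossing of $\Delta$ or of $\Delta'$.

A path that starts at $s$ with an edge of one of the two trigons, and avoids
the other vertex of $S$, can leave that trigon only through $Z$ or its root.
So Lemma~\ref{lem:spine} has two consequences.
\begin{enumerate}[label=(\alph*)]
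\item An $s$--$U_z$ path whose first edge is in $\Delta$, and which is at
distance at least $3$ from a crossing of $\Delta$, begins with the spine from
$s$ to $w$.
\item No $s$--$U_y$ path whose first edge is in $\Delta'$ is at distance at
least $3$ from a crossing of $\Delta'$. (That crossing would start at the outer
vertex for $\Delta'$, and hence contain $w'$.)
\end{enumerate}

An $s$--$U_y$ path in $[izxy]$ has its first edge in $\Delta'$, since it
reaches $U_z$ before meeting a root or a second vertex of $S\cup Z$. By (b),
$Q$ is therefore a crossing of $\Delta$. Similarly, an $s$--$U_z$ path in
$[iyxz]$ has its first edge in $\Delta$, so by (a) it begins with the spine.
As $w\notin U_i$, the spine first leaves $U_i$ along $E_{iy}$.

Now let $P$ be an $s$--$U_x$ path in $[ix]$. It does not start along the rung
of $S$, by \ref{F:deg} and because the other end of that rung is in $U_j$. If
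its first edge is in $\Delta'$, extend $P$ within $[ixy]$ to $U_y$. This
contradicts (b), because $[jzh]$ contains a crossing of $\Delta'$. If its first
edge is in $\Delta$, extend $P$ within $[ixz]$ to $U_z$. Then (a), applied with
$Q$, shows that the spine first leaves $U_i$ along $E_{ix}$. This is also a
contradiction.

\medskip\noindent\textbf{Case 2:} \emph{$yz\in E(O)$.}

The path $E_{yz}$ avoids $S\cup Z$, so it contains the edge $ww'$. Hence all
branch sets and all other branch paths avoid $w$ and $w'$. Let $g,h$ be the
common neighbours of $y$ and $z$. As before, $U_g$ and $U_h$ meet $S\cup Z$. So
does $U_{\bar z}$: otherwise $[y\bar z]$ would avoid both gates and both roots,
so $U_{\bar z}$ would be inside $\Delta$, and we would have chosen $\bar z$ in
place of $y$. By symmetry $U_{\bar y}$ meets $S\cup Z$ too. Each of these four
branch sets thus contains exactly one vertex of $S\cup Z$.

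If $U_g,U_h$ meet different gates, then so do $U_{\bar y},U_{\bar z}$. Then
$[\bar y\bar z]$ contains a crossing of $\Delta$ or of $\Delta'$, while $[gyh]$
contains a crossing of $\Delta$ and $[gzh]$ one of $\Delta'$. This contradicts
Corollary~\ref{cor:cross}.

So we may assume that $U_g,U_h$ both meet $S$, and that $U_g$ contains the
vertex that is outer for $\Delta$. Let $Q$ be an $S$--$Z$ path in $[g\bar z]$.
Since $[hz\bar y]$ contains a crossing of $\Delta'$, Corollary~\ref{cor:cross}
makes $Q$ a crossing of $\Delta$. But $[hyz]$ contains a path in $\Delta$ from
$S$ to $w$, so Lemma~\ref{lem:spine} gives $w\in Q$, a contradiction.
\end{proof}

\subsection{The model at a vertex of the tree}

Let $v$ be a vertex of degree $3$ in $T$. Its three edges define three trigons
\emph{around $v$}, rooted at the neighbours of $v$. They have three gates
$S,Y,Z$ in total, and any two of these are the gates of one of the trigons. The
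rest of $\Gamma$ consists of the edges at $v$ and the rungs of $S,Y,Z$.

\begin{lemma}\label{lem:vertex}
Some trigon around $v$ has a branch set inside it.
\end{lemma}

\begin{proof}
Suppose not. By \ref{F:small}, the model of some $O-x$ avoids $v$ and its
neighbours. We work only with this model. Any path in it that joins two of
$S,Y,Z$, and meets $S\cup Y\cup Z$ only in its ends, is a crossing of the
trigon with those two gates. By \ref{F:deg}, each of its five branch sets
contains one of the six vertices of $S\cup Y\cup Z$.

Assume first that none of the five meets two of these gates. Then some two of
the gates together meet four different branch sets. By \ref{F:match}, their
trigon has two crossings at distance at least $3$, contrary to
Corollary~\ref{cor:cross}.

So we may assume that $S$ meets $U_i,U_j$, that $Y$ meets $U_i,U_m$, and that
$Z$ meets $U_g,U_h$, where $i,j,m,g,h$ are distinct. Then $U_i$ contains a
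crossing from $S$ to $Y$, so $jm\notin E(O)$ by Corollary~\ref{cor:cross}.
Hence $j$ and $m$ are both adjacent to $g$ and $h$. Moreover, $i$ is adjacent
to $g$ or $h$, say to $g$. Now $[ig]$ contains a $Z$--$(S\cup Y)$ path, which
by symmetry we may assume ends in $S$. This path and a $Z$--$S$ path in $[hj]$
contradict Corollary~\ref{cor:cross}.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:noO}]
By Lemma~\ref{lem:tidy} it suffices to rule out a tidy model of $O$. Given one,
use Lemma~\ref{lem:vertex} to choose, around each non-leaf $v$ of $T$, a trigon
with a branch set inside it. Let $f(v)$ be its root. Then $f(v)$ is a neighbour
of $v$, and it is not a leaf by \ref{F:deg}. Since $T$ is a finite tree, the
walk $v,f(v),f(f(v)),\dots$ eventually turns back. So there is an edge $ww'$
with $f(w)=w'$ and $f(w')=w$, which contradicts Lemma~\ref{lem:edge}.
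\end{proof}

\section{Adding apex vertices}\label{sec:apex}

In \cite{ADG}, larger counterexamples are obtained by attaching apex vertices
along long paths. This is quick to do for our explicit model.

\begin{proof}[Proof of Corollary~\ref{cor:Kn}]
Let $J$ be $K_{m+6}$ or $K_{m+4,t}$, where $m\ge0$ and $t\ge m+4$. Given $M$
and $A$, take $\Gamma$ and $c$ from Section~\ref{sec:survive}. As
\emph{anchors} choose one vertex of each $T_z$ and the feet $a_0,b_0$ of
Lemma~\ref{lem:lanes} for each sector. Form $\Gamma^+$ by adding $m$ new
vertices, the \emph{apices}, and joining each apex to every anchor and every
other apex by a new path of length $3c$.

Consider an $(M,A)$-quasi-isometry from $\Gamma^+$ to $H$. Vertices at distance
at least $c$ in $\Gamma$ remain so in $\Gamma^+$, so Section~\ref{sec:survive}
still yields a model of $J_t$ in $H$. Each $V_z$ and each lane contains one
anchor, which is at distance at least $c$ from all the other subgraphs used for
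that model. Cut the new paths into thirds. For each end third $X$, add $\wh X$
to the branch set of its apex or anchor. For each middle third $X$, take a
branch path in $\wh X$. By Observation~\ref{obs:hat} we obtain a $2$-fat model
of the complete join of $J_t$ and $K_m$. Hence $J$ is a minor of $H$.

Suppose that $\Gamma^+$ has a $13$-fat model of $J$. After deleting at most $m$
vertices of $J$, the model avoids the apices, and what remains of $J$ still has
an $O$ minor. So there is a $13$-fat model of $O$ in $\Gamma$ with some pendant
paths attached. Each of its branch sets contains a vertex of degree at least
$3$ and so meets $\Gamma$. Consequently no branch path enters a pendant path.
Deleting the pendant paths leaves a $13$-fat model of $O$ in $\Gamma$, contrary
to Theorem~\ref{thm:noO}.
\end{proof}

\section{Further problems}

Our argument bypasses the coarse self-similarity theorem of \cite{ADG} and does
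not reprove it. Also, the constant $13$ in Theorem~\ref{thm:noO} is larger than
the constant $9$ obtained there for NSS graphs, although this makes no
difference after taking a power. The authors of \cite{ADG} expect that $3$
suffices for NSS graphs. Is this true for all closed NSS graphs?
Lemma~\ref{lem:tidy} is the only step of Section~\ref{sec:noO} that needs more.

To our knowledge, it remains open whether $K_5$ and $K_{3,3}$ are incompressible.

\begin{thebibliography}{9}

\bibitem{ABBD} S.~Albrechtsen, M.~Bonamy, R.~Bourneuf and J.~Davies.
The coarse Erd\H{o}s--P\'osa theorem. arXiv:2609.29414.

\bibitem{AD} S.~Albrechtsen and J.~Davies.
Counterexample to the conjectured coarse grid theorem. arXiv:2508.15342.

\bibitem{ADG2t} S.~Albrechtsen, M.~Distel and A.~Georgakopoulos.
Excluding $K_{2,t}$ as a fat minor. Preprint.

\bibitem{ADG} S.~Albrechtsen, M.~Distel and A.~Georgakopoulos.
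Small counterexamples to the fat minor conjecture. arXiv:2601.05761.

\bibitem{AJKW} S.~Albrechtsen, R.~W.~Jacobs, P.~Knappe and P.~Wollan.
A characterisation of graphs quasi-isometric to $K_4$-minor-free graphs.
arXiv:2408.15335.

\bibitem{DHIM} J.~Davies, R.~Hickingbotham, F.~Illingworth and R.~McCarty.
Fat minors cannot be thinned (by quasi-isometries). arXiv:2405.09383.

\bibitem{GP} A.~Georgakopoulos and P.~Papasoglu.
Graph minors and metric spaces. \emph{Combinatorica} 45 (2025), article 33.

\bibitem{NSS} T.~Nguyen, A.~Scott and P.~Seymour.
A counterexample to the coarse Menger conjecture. arXiv:2401.06685.

\end{thebibliography}
\end{document}
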